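\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem*{introthm}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\numberwithin{equation}{section}

\begin{document}

\title{The birational geometry of noncommutative projective lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V$ be a bimodule of rank two over a pair of fields, and let $\PP(V)$ be the associated noncommutative projective line. Nyman classified these spaces, and the equivalences between them, under finiteness and characteristic hypotheses, and raised the question of whether his invariants are birational. We remove the hypotheses and study the birational question over arbitrary fields. If the fields have transcendence degree at least two over the constants, then every isomorphism of function division rings comes from an equivalence. If the constants are algebraically closed, this rigidity fails exactly for rational function fields in one variable. In that setting we obtain the complete birational classification: the function division ring determines the line, except that each quantum plane skew field comes from two lines and the Weyl skew field from three.
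\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Throughout, $k$ is an arbitrary field, $K_0$ and $K_1$ are arbitrary extension fields of $k$, and $V$ is a {\it two-sided vector space of rank two}, that is, a $k$-central $K_0$-$K_1$-bimodule of dimension two on each side. Van den Bergh \cite{vdb} attaches to $V$ a noncommutative symmetric algebra $\mathbb{S}(V)$, and $\PP(V)={\sf Proj}\,\mathbb{S}(V)$ is called a noncommutative projective line. It has a function division ring $Q(V)$ and a {\it field of constants}
$$
k_V=\{a\in K_0 \mid \text{there is } b\in K_1 \text{ with } av=vb \text{ for all } v\in V\}.
$$
Our aim is to determine how much of $\PP(V)$ can be recovered from $Q(V)$.

The problem comes from \cite{nyman}, where $k$ is perfect and $K_0=K_1$ is finite over $k$. Nyman classifies the spaces $\PP(V)$ and, if $\operatorname{char}k\neq2$, the equivalences between them. He leaves open whether the resulting invariants are birational, and he points to Artin's conjecture on noncommutative surfaces \cite{artin} as the motivation. The lines relevant to that conjecture are not finite over $k$. They are the generic fibers of noncommutative ruled surfaces, for which $K_0$ is the function field of a curve and $k_V=k$. Bundles over higher dimensional varieties lead to larger fields.

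We first free Nyman's classification from its hypotheses. Let $W$ be a second two-sided vector space of rank two, over fields $K_0'$ and $K_1'$. A {\it semilinear isomorphism} $V\to W$ consists of $k$-isomorphisms $\phi_i:K_i\to K_i'$ and an additive bijection $\phi:V\to W$ with $\phi(avb)=\phi_0(a)\phi(v)\phi_1(b)$. Write $W^{n*}$ for the $n$th iterated dual. We prove the following (Theorem \ref{thm.equiv}).

\begin{introthm}
Every equivalence $\PP(V)\to\PP(W)$ is induced by a semilinear isomorphism $V\to W^{n*}$. The data $n,\phi_0,\phi_1$ are unique, and $\phi$ is unique up to left and right multiplication by nonzero scalars.
\end{introthm}

An equivalence induces an isomorphism $Q(V)\to Q(W)$, well defined up to inner automorphisms. We call $\PP(V)$ {\it birationally rigid} if, for every $W$, every isomorphism $Q(V)\to Q(W)$ arises in this way. For a rigid line the preceding theorem therefore classifies birational maps as well. Our main results are the next two (Theorems \ref{thm.rigid} and \ref{thm.class}).

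\begin{introthm}
Suppose $K_0$ is transcendental over $k_V$ and is not a function field in one variable over $k_V$. Then $\PP(V)$ is birationally rigid. In particular, this holds whenever $K_0/k_V$ has transcendence degree at least two.
\end{introthm}

\begin{introthm}
Suppose $k$ is algebraically closed and $k_V=k$.
\begin{enumerate}
\item $\PP(V)$ is birationally rigid if and only if $K_0\not\cong k(x)$.
\item $Q(V)$ determines $\PP(V)$ up to equivalence, with the following exceptions. For $q$ not a root of unity, the skew field $k_q(x,t)$ of the quantum plane comes from exactly two lines. In characteristic zero, the first Weyl skew field comes from exactly three.
\end{enumerate}
\end{introthm}

Neither theorem restricts the characteristic or assumes finite generation. The first rests on a description of centralizers (Theorem \ref{thm.cent}).

\begin{introthm}
If $y\in Q(V)$ is transcendental over $k_V$, then its centralizer is either conjugate to $K_0$ or $K_1$, or finite dimensional over $k_V(y)$.
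\end{introthm}

The second also requires a proof that irrational ruled surfaces are rigid, for which we transport regular differential forms through Hochschild homology. As applications, we describe all isomorphisms between the skew fields $K(t;\sigma)$ and $K(t;\delta)$ in the rigid range (Corollary \ref{cor.ore}), and we answer a question of Alev, Dumas and Lecoutre \cite{adl} on enveloping skew fields (Corollary \ref{cor.lie}).

Two cases lie outside these theorems, apart from the finite one discussed below. If $K_0/k_V$ is infinite algebraic, rigidity can fail (Remark \ref{rem.alg}). We do not classify these lines birationally, nor those for which $K_0$ is a function field in one variable over a field $k_V$ that is not algebraically closed.

We now discuss earlier work. The criterion for the existence of an equivalence was extended to bimodules finite dimensional over $k$ in \cite{witt}. In that setting the function division ring is known to determine the curve, by the theory of maximal orders \cite[Theorem 1.3]{kussin}; our argument recovers this for the lines $\PP(V)$. Chan and Nyman \cite{cn} developed the basic theory of $\PP(V)$ over arbitrary fields of characteristic $\neq2$. Sections \ref{sec.two}--\ref{sec.lat} reprove what we need of it in all characteristics. Our centralizer theorem is of Burchnall--Chaundy type, and uses their idea of passing to a generic eigenvalue \cite{bc}; see \cite{chiy} for an extension of their theorem to fractional differential operators. For surfaces, the use of valuations goes back to Artin \cite{artin}, and the quantum plane skew fields were separated in \cite{ad}. It is shown in \cite{bir} that the genus of a curve is determined by its skew field of differential operators. The dihedral description of simple bimodules, the exceptional isomorphisms, and the second ruling of a noncommutative quadric are known; see \cite{rains,sv,quadrics}. We include short verifications. What is new for surfaces is the rigidity statement.

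{\it Notation and conventions:} All ring homomorphisms and functors are $k$-linear; one may take $k$ to be the prime field. Modules over a $\mathbb{Z}$-algebra $A=\bigoplus A_{ij}$ are graded right modules, $e_i\in A_{ii}$ is the local unit, and $\pi$ is the quotient functor to ${\sf Proj}\,A$. We write $K(t;\sigma)$ and $K(t;\delta)$ for the division rings of fractions of the Ore extensions with $ta=\sigma(a)t$ and $ta=at+\delta(a)$. The centralizer of $y$ is $C(y)$. Primes denote objects associated with $W$.

\section{Two-sided vector spaces and noncommutative symmetric algebras}

\subsection{Two-sided vector spaces}\label{sec.two}
The following is a form of Patrick's classification \cite{patrick}.

\begin{lemma}\label{lem.types}
There is a commutative ring $F$, containing $K_0$ and $K_1$ and of dimension two over each, such that $V\cong F$ and $k_V=K_0\cap K_1$. Up to semilinear isomorphism, $V$ has one of the following types:
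\begin{enumerate}
\item[(A)] $V=K+Kt\subset K(t;\sigma)$ for an automorphism $\sigma$ of a field $K$;
\item[(B)] $V=K+Kt\subset K(t;\delta)$ for a derivation $\delta\neq0$ of a field $K$;
\item[(C)] $V$ is simple, and $F$ is a field generated by $K_0$ and $K_1$.
\end{enumerate}
Suppose $K_0$ is transcendental over $k_V$. Then in type {\rm(A)}, $\sigma$ has infinite order; in type {\rm(B)}, the characteristic is zero; and in type {\rm(C)}, $K_i$ is the fixed field of an involution $s_i$ of $F$ and $\rho=s_0s_1$ has infinite order.
\end{lemma}

\begin{proof}
The two actions generate a commutative $K_0$-subalgebra $F$ of $\End_{K_0}(V)=M_2(K_0)$. If it consists of scalars, then the images of $K_0$ and $K_1$ coincide, by comparing dimensions. This is type (A) with $\sigma=1$, and we replace $F$ by $K_0\times K_0$. Otherwise $F$ is two-dimensional and $V$ is free of rank one over $F$. If $F=K_0\times K_0$, both projections of $K_1$ are isomorphisms, giving (A). If $F=K_0[\epsilon]$ with $\epsilon^2=0$, then $K_1=\{a+\delta(a)\epsilon\}$, giving (B). If $F$ is a field we have (C).

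If $\sigma$ or $\rho$ has finite order, then $K_0/k_V$ is finite. In type (B) and characteristic $p$, we have $K^p\subset k_V$. In type (C), if $F$ is inseparable over one of $K_0,K_1$, then the square of any element of the other lies in $k_V$. In each of these cases $K_0/k_V$ is algebraic.
\end{proof}

\subsection{Noncommutative symmetric algebras}
Read the subscript of $K_j$ modulo $2$ and put $V_j=V^{j*}$, using right duals for $j>0$ and left duals for $j<0$. Since $F$ is a Frobenius algebra over $K_0$ and over $K_1$, each $V_j$ is isomorphic to $F$ as a $K_j$-$K_{j+1}$-bimodule. The $\mathbb{Z}$-algebra $A=\mathbb{S}(V)$ is generated by $A_{jj}=K_j$ and $A_{j,j+1}=V_j$, with relations
\begin{equation}\label{eq.rel}
v_1v_1^*+v_2v_2^*=0,
\end{equation}
where $v_1,v_2$ is a right basis of $V_j$ and $v_1^*,v_2^*$ is the dual left basis of $V_{j+1}$. The tensor $\sum v_l\otimes v_l^*$ is the identity of $V_j\otimes V_{j+1}=\End_{K_{j+1}}(V_j)$. Thus it is independent of the basis and commutes with $K_j=K_{j+2}$. The presentation is left-right symmetric, and $k_V$ acts centrally. Every module $M$ gives complexes
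\begin{equation}\label{eq.euler}
0\to M_{j-1}\to M_j\otimes_{K_j}V_j\to M_{j+1},
\end{equation}
whose first map is $f\mapsto\sum fv_l\otimes v_l^*$, for a right basis $v_1,v_2$ of $V_{j-1}$.

\begin{lemma}\label{lem.domain}
For $M=e_iA$ and $j\geq i$, the complex \eqref{eq.euler} is exact and its last map is onto. The space $A_{ij}$ has dimension $j-i+1$ on each side. Products of nonzero composable elements of $A$ are nonzero, and $A$ satisfies both Ore conditions.
\end{lemma}

\begin{proof}
Right exactness follows from the presentation. As in \cite{cn}, we show by induction on $j$ that right multiplication by $0\neq w\in V_j$ is injective on $A_{ij}$. Choose the basis with $v_1^*=w$. If $bw=0$, then $b\otimes v_1^*=\sum av_l\otimes v_l^*$ for some $a\in A_{i,j-1}$. So $av_2=0$, whence $a=0$ and $b=0$. This gives injectivity in \eqref{eq.euler}, and the dimension formula follows.

For a right subspace $U\subset A_{ij}$, put $U^-=\{a\in A_{i,j-1}\mid aV_{j-1}\subset U\}$. By exactness, $\dim UV_j=2\dim U-\dim U^-$. We claim that $\dim UV_j>\dim U$ if $U\neq0$. This is clear if $U^-=0$. Otherwise, by induction on $j$, we have $\dim U\geq\dim U^-V_{j-1}>\dim U^-$, and the claim follows.

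Hence every nonzero submodule $N\subset e_iA$ has $\dim N_j=j+O(1)$ for large $j$. So any two such submodules intersect, and no proper quotient of $e_iA$ has a nonzero map to any $e_hA$. These are the right Ore condition and the absence of zero divisors. The left Ore condition follows by symmetry.
\end{proof}

Let $\bigoplus Q_{ij}$ be the $\mathbb{Z}$-algebra of fractions of $A$, and put $Q=Q(V)=Q_{00}$. Choose nonzero $u_j\in Q_{0j}$ with $u_0=1$. When convenient, we embed each $A_{ij}$ in $Q$ by $a\mapsto u_iau_j^{-1}$. Then $K_j$ becomes a subfield of $Q$, well defined up to conjugacy. The image of $F\subset\End_{K_{j+1}}(V_j)$ in $A_{j,j+2}$ is nonzero and commutes with $K_j$. So $K_j$ and $K_{j+2}$ are conjugate in $Q$. If $V$ is not simple, a sub-bimodule of rank one shows that $K_0$ and $K_1$ are conjugate too.

\subsection{Lattices and line bundles}\label{sec.lat}
Put $\cQ=\bigoplus_jQ_{0j}$. A submodule $M\subset\cQ$ is {\it closed} if $f\in Q_{0j}$ and $fV_j\subset M$ imply $f\in M$. Because the $v_l$ and $v_l^*$ are invertible, \eqref{eq.euler} is exact for $\cQ$. It is therefore exact for every closed $M$.

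A {\it lattice} is a submodule $L=fe_nA$ with $0\neq f\in Q_{0n}$. Put $\deg L=-n$, so that $\dim L_j=j+1+\deg L$ for $j\geq n$. For lattices $L=fe_nA$ and $\tilde L=ge_mA$ we have
\begin{equation}\label{eq.hom}
\{q\in Q\mid qL\subset\tilde L\}=gA_{mn}f^{-1}.
\end{equation}
In particular, the {\it stabilizer} $\End L=fK_nf^{-1}$ is conjugate to $K_0$ or $K_1$.

\begin{lemma}\label{lem.lattice}
Lattices are closed. Every nonzero submodule $N$ of a lattice agrees in large degrees with a unique lattice, called its closure. This applies to every nonzero finitely generated submodule of $\cQ$.
\end{lemma}

\begin{proof}
Suppose $f\in Q_{nj}$ and $fV_j\subset e_nA$. Then $\sum fv_l\otimes v_l^*$ is in the kernel of $A_{n,j+1}\otimes V_{j+1}\to A_{n,j+2}$, so $f\in A_{nj}$ by Lemma \ref{lem.domain}. Hence lattices are closed.

Let $M$ consist, in degree $j$, of those $f$ with $fA_{jl}\subset N$ for $l\gg0$. It is closed and lies in the given lattice. By \eqref{eq.euler}, the differences $\dim M_{j+1}-\dim M_j$ are nondecreasing, and so they are at most $1$. If $n$ is the first degree with $M_n\neq0$, it follows that $\dim M_j=j-n+1$ for $j\geq n$. Thus $M=fe_nA$, and $M$ agrees with $N$ in large degrees. Uniqueness holds because lattices are closed. For the last assertion, take a common left denominator.
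\end{proof}

In particular $A$ is noetherian. The intersection of two lattices is a lattice. Writing $L\vee\tilde L$ for the closure of their sum, a dimension count gives
\begin{equation}\label{eq.mod}
\deg(L\vee\tilde L)+\deg(L\cap\tilde L)=\deg L+\deg\tilde L.
\end{equation}

Put $\cO_i=\pi e_iA$. A {\it line bundle} is a noetherian object of $\PP(V)$ of infinite length, all of whose proper quotients have finite length.

\begin{lemma}\label{lem.line}
The line bundles are the objects $\cO_i$, and $\Hom(\cO_j,\cO_i)=A_{ij}$. Moreover $Q_{ii}=\varinjlim\Hom(\mathcal{N},\cO_i)$, where $\mathcal{N}$ runs over the nonzero subobjects of $\cO_i$.
\end{lemma}

\begin{proof}
A map from a nonzero submodule of $e_jA$ to $e_iA$ is left multiplication by an element of $Q_{ij}$. Since $e_iA$ is closed, the two formulas follow. By Lemma \ref{lem.lattice}, $\cO_i$ is a line bundle.

Conversely, let $\pi M$ be a line bundle, where $M$ is finitely generated and has no nonzero right bounded submodule. A nonzero homogeneous element of $M$ with nonzero annihilator would generate a nonzero subobject of finite length, which is impossible. So $M$ embeds in its localization, a finite sum of copies of $\cQ$. There is only one copy, since otherwise $\pi M$ has a proper quotient of infinite length. Now apply Lemma \ref{lem.lattice}.
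\end{proof}

Thus an equivalence $\PP(V)\to\PP(W)$ sends $\cO_0$ to some $\cO_n'$ and gives an isomorphism $Q(V)\to Q'_{nn}\cong Q(W)$. We say that this isomorphism, or its composite with any inner automorphism, is {\it induced} by the equivalence.

\subsection{The function division ring}
For a subset $U$ of a division ring, $U^{-1}$ denotes the set of inverses of its nonzero elements.

\begin{lemma}\label{lem.recog}
The division ring $Q(V)$ is generated by $VV^{-1}$. Conversely, let $D$ be a division ring containing $K_0$, $K_1$ and a copy of the bimodule $V$. If the division subring $D_0$ generated by $VV^{-1}$ has infinite left dimension over $K_0$, then $Q(V)\cong D_0$ by an isomorphism fixing $K_0$.
\end{lemma}

\begin{proof}
We extend the inclusions to multiplicative maps $h:A_{ij}\to D$, for $0\leq i\leq j$. Suppose $K_j$, $V_j$ and $K_{j+1}$ have been embedded. The kernel of $V_j\otimes_{K_{j+1}}D\to D$ is a right $D$-line, spanned by some $\zeta=\sum v_l\otimes d_l$. The equation $a\zeta=\zeta h(a)$ defines $h$ on $K_{j+2}$. Then $v_l^*\mapsto d_l$ is a bimodule map $V_{j+1}\to D$ which is independent of the basis and respects \eqref{eq.rel}. It is injective because, in any basis, neither $d_l$ is zero.

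By \eqref{eq.rel}, $V_j^{-1}V_j=V_{j+1}V_{j+1}^{-1}$ in $D$. So if $D_j$ is generated by $V_jV_j^{-1}$, then $v^{-1}D_jv=D_{j+1}$ for $0\neq v\in V_j$. Let $u_j$ be a product of nonzero elements of $V_0,\ldots,V_{j-1}$. Then
$$
U_j:=h(A_{0j})\subset D_0u_j=u_jD_j.
$$
The same computation inside $Q(V)$ proves the first assertion.

It remains to show that $h$ is injective on $e_0A$. Its kernel is closed and is stable under left multiplication by $K_0$. If nonzero, it equals $fe_nA$ with $K_0f\subset fK_n$, and so the left dimension of $U_j$ is bounded. For large $j$ we then have $U_jv=U_{j+1}$ for all $0\neq v\in V_j$. Hence $U_j$ is stable under right multiplication by $D_j$. So $U_j=D_0u_j$, contradicting the hypothesis on $D_0$.
\end{proof}

In types (A) and (B) we get $Q(V)=K(t;\sigma)$ and $Q(V)=K(t;\delta)$. Next consider type (C), with involutions $s_0,s_1$ such that $\rho=s_0s_1$ has infinite order. Let $\iota$ be the involution of $F(z;\rho)$ which extends $s_0$ and inverts $z$. The invariants of $F[z^{\pm1};\rho]$ form a ring
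$$
T=\bigoplus_{n\geq0}T_n,\qquad T_0=K_0,\quad T_n=\{az^n+s_0(a)z^{-n}\mid a\in F\}\quad(n\geq1).
$$
For $n\geq1$, the $K_0$-bimodule $T_n$ is $F$ with right action through $\rho^n$. It is simple, because $\rho^nK_0\neq K_0$. The $T_n$ are pairwise nonisomorphic, because the double cosets $\langle s_0\rangle\rho^n\langle s_0\rangle$ are distinct.

\begin{lemma}\label{lem.dihedral}
In this situation $Q(V)\cong F(z;\rho)^\iota$, and this is the division ring of fractions of $T$.
\end{lemma}

\begin{proof}
The set $\{a+s_0(a)z\mid a\in F\}$ is a copy of $V$. The associated ring $D_0$ is generated by the $\iota$-invariant elements
$$
g_a=(a+s_0(a)z)(1+z)^{-1}=s_0(a)+(a-s_0(a))(1+z)^{-1}.
$$
For $a\notin K_0$ and $c\in K_0\setminus K_1$, we compute
$$
(g_ac-cg_a)^{-1}=(1+z^{-1})(c-\rho c)^{-1}(1+z)(a-s_0a)^{-1}.
$$
This element is in $T_0+T_1$ but not in $T_0$. So $T_1\subset D_0$. Since $T_{n+1}\subset T_nT_1+T_{n-1}$, we get $T\subset D_0$, and Lemma \ref{lem.recog} applies.

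If $q$ is invariant, the right ideal of Laurent polynomials $g$ for which $qg$ is a Laurent polynomial is nonzero and $\iota$-stable. For $g\neq0$ in it and $a\in F\setminus K_0$, one of $g+\iota(g)$ and $ga+\iota(ga)$ is nonzero. So $q$ is a fraction of elements of $T$.
\end{proof}

\begin{cor}\label{cor.max}
If $y\in K_0$ is transcendental over $k_V$, then $C(y)=K_0$ and the center of $Q(V)$ is $k_V$.
\end{cor}

\begin{proof}
In type (A) the $\sigma$-orbit of $y$ is infinite, so its centralizer in $K((t;\sigma))$ is $K$. In type (C) its centralizer in $F((z;\rho))$ is likewise $F$, and $F^\iota=K_0$. In type (B), if $c$ has order $n\neq0$ in $t$, then $cy-yc$ has order exactly $n-1$. So nonzero elements of $C(y)$ have order zero, and subtracting the leading coefficient shows that they lie in $K$. Finally, an element of $K_0$ commuting with $t$, respectively $z+z^{-1}$, lies in $k_V$.
\end{proof}

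Since $Q_{nn}=Q(V_n)$, the corollary holds for every $K_n$.

\section{Classification of equivalences}
In this section we extend the main theorem of \cite{nyman} to arbitrary fields. A semilinear isomorphism $V\to W_n$ gives, by taking duals, an isomorphism from $A$ to the shifted algebra $A'(n)=\bigoplus A'_{i+n,j+n}$. Hence it gives an equivalence $\PP(V)\to\PP(W)$.

\begin{thm}\label{thm.equiv}
Every equivalence $\PP(V)\to\PP(W)$ is isomorphic to the one given by a semilinear isomorphism $(\phi_0,\phi,\phi_1):V\to W_n$. Two such data give isomorphic equivalences if and only if they have the same $n,\phi_0,\phi_1$, and their maps $\phi$ differ by $w\mapsto awb$ for some nonzero $a\in K_n'$ and $b\in K_{n+1}'$.
\end{thm}

\begin{proof}
By Lemma \ref{lem.line}, an equivalence $G$ gives a bijection between the line bundles which preserves the nonvanishing of $\Hom$. So there are a unique $n$ and isomorphisms $G\cO_i\cong\cO'_{i+n}$. These define an isomorphism $h:A\to A'(n)$. Since $\mathcal{M}\cong\pi\bigoplus_j\Hom(\cO_j,\mathcal{M})$ naturally in $\mathcal{M}$, the functor $G$ is isomorphic to the one given by $h$. Changing the chosen isomorphisms {\it rescales} $h$, that is, replaces it on $A_{ij}$ by $c_ih(-)c_j^{-1}$ with nonzero $c_i\in K'_{i+n}$. Thus isomorphism classes of equivalences correspond to pairs $(n,h)$ up to rescaling.

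It remains to show that an automorphism $h$ of $A$ which fixes $K_0$, $V_0$ and $K_1$ pointwise is a rescaling of the identity. Suppose $h$ fixes $K_j$, $V_j$ and $K_{j+1}$. Then $\sum v_lh(v_l^*)=0$. By the left-handed form of Lemma \ref{lem.domain}, $h(v_l^*)=v_l^*c$ for some nonzero $c\in K_{j+2}$. After rescaling in degree $j+2$, $h$ fixes $V_{j+1}$, and therefore also $K_{j+2}$. Continue by induction, and argue symmetrically for negative degrees.
\end{proof}

Since $W^{**}\cong W$, we see that $\PP(V)$ and $\PP(W)$ are equivalent if and only if $V$ is semilinearly isomorphic to $W$ or to $W^*$. In particular, the type of $V$ is an invariant.

\section{Centralizers}
The goal of this section is the following result.

\begin{thm}\label{thm.cent}
Let $y\in Q(V)$ be transcendental over $k_V$, and write $y=ab^{-1}$ with $a,b\in A_{0h}$. If $y$ stabilizes a lattice $L$, then $C(y)=\End L$. Otherwise $C(y)$ has dimension at most $h^2$ over $k_V(y)$.
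\end{thm}

\begin{proof}
The first assertion is Corollary \ref{cor.max}. Suppose that $y$ stabilizes no lattice. Let $Y$ be an indeterminate, and make $Q_{0j}$ a $K_j[Y]$-module, with $K_j$ acting on the right and $Y$ acting as left multiplication by $y$. This module is torsion-free. Indeed, a nonzero torsion element would span a finite dimensional $y$-stable subspace, and the closure of the submodule it generates would be a $y$-stable lattice.

For a $y$-stable submodule $M\subset\cQ$, let $r_j(M)$ be the rank of $M_j$ over $K_j[Y]$. Call $M$ {\it admissible} if it is nonzero, closed and $y$-stable, and the $r_j(M)$ are bounded. Let $F(Y)$ be the total quotient ring of $F[Y]$. It equals $F\otimes_{K_j}K_j(Y)$ for every $j$.

\medskip\noindent
{\it Step 1: If $M$ is admissible, then $r_j(M)$ is independent of $j$.} By the description of $F(Y)$, the module $M_j\otimes_{K_j}V_j$ has rank $2r_j$ over $K_{j+1}[Y]$. So \eqref{eq.euler} gives $r_{j+1}\geq2r_j-r_{j-1}$. A bounded convex function on $\mathbb{Z}$ is constant.

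\medskip\noindent
{\it Step 2: There is an admissible module of rank at most $h$.} Put $L=e_0A$ and $L^{(n)}=L\vee yL\vee\cdots\vee y^nL$. Since $ae_hA\subset L\cap yL$, we have $\deg L^{(1)}\leq h$ by \eqref{eq.mod}. Now $L^{(n+1)}=L^{(n)}\vee y^nL^{(1)}$, and both terms contain $y^nL$. So $\deg L^{(n)}\leq nh$. The union $M$ of the $L^{(n)}$ is closed and $y$-stable. If $r$ elements of $L^{(m)}_j$ are independent over $K_j[Y]$, then for all $n$,
$$
r(n+1)\leq\dim L_j^{(m+n)}\leq(m+n)h+|j|+1.
$$
Thus $r\leq h$.

\medskip\noindent
{\it Step 3: We construct two representations of $C(y)$.} Choose an admissible $M$ of least rank $r$, so that $1\leq r\leq h$. Put
$$
S_j=M_j\otimes_{K_j[Y]}K_j(Y)\subset Q_{0j}\otimes_{K_j[Y]}K_j(Y).
$$
If $0\neq c\in C(y)$, then $cM$ is admissible of rank $r$. By the Ore condition $M\cap cM\neq0$, so it too is admissible of rank $r$. Hence $cS_j=S_j$. We obtain homomorphisms $C(y)\to E_j:=\End_{K_j(Y)}S_j$ under which $k_V(y)$ acts as $k_V(Y)$.

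\medskip\noindent
{\it Step 4: There is a $C(y)$-equivariant isomorphism}
$$
S_0\otimes_{K_0(Y)}F(Y)\cong S_1\otimes_{K_1(Y)}F(Y).
$$
Regard $V$ as a free $F$-module of rank one, and consider the $F$-linear map
$$
\theta:Q_{00}\otimes_{K_0}F\to\Hom_{K_1}(V,Q_{01}),\qquad\theta(f\otimes\alpha)(v)=f\cdot(\alpha v).
$$
It commutes with left multiplication by $Q$. Fix $\alpha\in F\setminus K_0$. If $\theta$ were not injective, there would be $q\in Q$ with $qv=\alpha v$ for all $v\in V$. Since $e_0A$ is closed, $q\in K_0$, contrary to the choice of $\alpha$. The target of $\theta$ is $Q_{01}\otimes_{K_1}F$, by the Frobenius property. So $\theta$ restricts to an injection $M_0\otimes_{K_0}F\to M_1\otimes_{K_1}F$. After localization this is an injection between free $F(Y)$-modules of rank $r$, hence an isomorphism.

\medskip\noindent
{\it Step 5: We bound the dimension.} By Step 4, $E_0$ and $E_1$ are a $K_0(Y)$-form and a $K_1(Y)$-form of a single $F(Y)$-algebra, and $C(y)\subset E_0\cap E_1$. Therefore a family in $C(y)$ is independent over $K_0(Y)$ if and only if it is independent over $F(Y)$, if and only if it is independent over $K_1(Y)$. Let $c_1,\ldots,c_m$ be a maximal such family, so that $m\leq r^2$. Each $c\in C(y)$ is a combination of the $c_i$ over $K_0(Y)$, and also over $K_1(Y)$. The two sets of coefficients agree, so they lie in $K_0(Y)\cap K_1(Y)$.

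This intersection is $k_V(Y)$. Indeed, write an element of it in lowest terms, with monic denominator, over each of $K_0$ and $K_1$. By B\'ezout's identity the two denominators divide each other in $F[Y]$, so the two expressions coincide. Thus $C(y)$ has dimension at most $r^2\leq h^2$.
\end{proof}

\section{Birational rigidity}
We now show that a single stable lattice is enough to extend a birational map to an equivalence.

\begin{prop}\label{prop.extend}
Identify $Q(V)$ with $Q(W)$ by an isomorphism. Assume either that $V$ and $W$ are finite dimensional over $k$, or that $K_0$ is transcendental over $k_V$. If $K_0$ stabilizes a lattice for $W$, then the isomorphism is induced by an equivalence.
\end{prop}

\begin{proof}
Embed all $A_{ij}$ in $Q=Q(W)$. All lattices in this proof are lattices for $W$. Let $L_0$ be stable under $K_0$. For $i<0$, define $L_i=v_1L_{i+1}\vee v_2L_{i+1}$, where $v_1,v_2$ is a right basis of $V_i$. This is the closure of $V_iL_{i+1}$, and it is stable under $K_i$. Put $d_i=\deg L_i$ and $m_i=[\End L_i:K_i]$. The $m_i$ are bounded: this is clear in the finite case, and $m_i=1$ in the transcendental case by Corollary \ref{cor.max}.

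By \eqref{eq.rel}, the kernel of $V_i\otimes_{K_{i+1}}L_{i+1}\to L_i$ is identified with the lattice
$$
N_i=(v_1^*)^{-1}L_{i+1}\cap(v_2^*)^{-1}L_{i+1}.
$$
By \eqref{eq.mod}, $\deg N_i=2d_{i+1}-d_i$. For $i\leq-2$, $N_i$ contains $L_{i+2}$. Hence
$$
0\leq d_i-d_{i+1}\leq d_{i+1}-d_{i+2}.
$$
So there are $i_0$ and $e\geq0$ such that $d_i-d_{i+1}=e$ and $N_i=L_{i+2}$ for all $i<i_0$.

Fix $j\geq-d_0$, and let $H_i$ be the degree $j$ component of $L_i$. It has dimension $h_i=d_i+j+1$, both over $K_j'$ on the right and over $\End L_i$ on the left. For $i<i_0$, the space $V_iH_{i+1}$ has right dimension $2h_{i+1}-h_{i+2}=h_i$. So it equals $H_i$, and $H_i=A_{ii_0}H_{i_0}$.

Now $H_{i_0}$ has finite left dimension over $K_{i_0}$. Taking a common right denominator, we get $H_{i_0}\subset A_{i_0l}g$ for some $l$ and some $g\in Q'_{0j}$. Thus $A_{i0}H_0\subset H_i\subset A_{il}g$. Comparing left dimensions over $K_i$ gives
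$$
1-i\leq m_ih_i\leq l+1-i\qquad(i<i_0).
$$
Since $h_i=-ei+O(1)$ and the $m_i$ are bounded, we conclude that $e=1$ and that $m_i=1$ for $i\ll0$.

Fix such an $i$, small enough that $m_{i+1}=1$ also. Write $L_i=fe_nA'$ and $L_{i+1}=\tilde fe_{n+1}A'$. By \eqref{eq.hom} and a comparison of dimensions,
$$
K_i=fK_n'f^{-1},\qquad V_i=fW_n\tilde f^{-1},\qquad K_{i+1}=\tilde fK'_{n+1}\tilde f^{-1}.
$$
This is a semilinear isomorphism $V_i\to W_n$, and so it gives an equivalence $\PP(V)\to\PP(W)$. Up to an inner automorphism, the induced isomorphism agrees with the given one on $V_iV_i^{-1}$. By Lemma \ref{lem.recog} they agree everywhere.
\end{proof}

\begin{thm}\label{thm.rigid}
An isomorphism $Q(V)\to Q(W)$ is induced by an equivalence in each of the following cases.
\begin{enumerate}
\item $V$ and $W$ are finite dimensional over $k$.
\item $K_0$ is transcendental over $k_V$ and is not a function field in one variable over $k_V$. Here $W$ is arbitrary.
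\end{enumerate}
\end{thm}

\begin{proof}
Identify the two division rings. In case (1), the closure of $K_0\,e_0A'$ is a lattice stable under $K_0$. In case (2), choose $y\in K_0$ transcendental over $k_V$. By Corollary \ref{cor.max}, $C(y)=K_0$ and $k_W\subset k_V$. By hypothesis, $C(y)$ is infinite dimensional over $k_W(y)$. Theorem \ref{thm.cent}, applied to $W$, shows that $K_0$ is the stabilizer of a lattice for $W$. In both cases Proposition \ref{prop.extend} applies.
\end{proof}

\begin{remark}\label{rem.alg}
The theorem does not extend to infinite algebraic extensions. Let $K=\overline{\mathbb{F}}_p$, let $\sigma$ be the Frobenius, and put $g=\prod_{n\geq1}(1+t^{n!})$. Each element of $Q=K(t;\sigma)$ commutes with almost all of the factors. So conjugation by $g$ in $K((t;\sigma))$ restricts to an automorphism of $Q$. If it were induced by an equivalence, then $f^{-1}g$ would normalize $K$ for some $f\in Q$. Then $f^{-1}g$ would be a monomial, and $g\in Q$. This is impossible: the coefficients of an element of $Q$ satisfy a twisted linear recurrence, whereas $g$ has infinitely many terms and arbitrarily long gaps.
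\end{remark}

\section{Noncommutative ruled surfaces}
Throughout this section $k$ is algebraically closed. We treat the case left open by Theorem \ref{thm.rigid}, where $k_V=k$ and $K_0$ is the function field of a smooth projective curve.

\subsection{The list of lines}\label{sec.list}
Up to conjugacy, the pairs $(X,\sigma)$ consisting of a curve and an automorphism of infinite order are the following:
\begin{itemize}
\item $(\PP^1,x\mapsto x+1)$, in characteristic zero;
\item $(\PP^1,x\mapsto qx)$, with $q$ not a root of unity;
\item an elliptic curve with a translation of infinite order.
\end{itemize}
An involution which conjugates $\sigma$ to $\sigma^{-1}$ has the form $x\mapsto c-x$, $x\mapsto c/x$ or $x\mapsto c-x$, respectively. In each case these involutions are conjugate under the centralizer of $\sigma$, and their fixed fields are rational. By Lemma \ref{lem.types} and Theorem \ref{thm.equiv}, the lines to be classified therefore come from three families:
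\begin{itemize}
\item $V^A_{X,\sigma}$, of type (A), with $K=k(X)$;
\item $V^B_X$, of type (B), with $K=k(X)$ for any curve $X$, in characteristic zero;
\item $V^C_{X,\sigma}$, of type (C), with $F=k(X)$ and $\rho=\sigma$.
\end{itemize}
Two of these give equivalent lines exactly when they have the same type and isomorphic data $X$ or $(X,\sigma)$. Write $D_1$ for the first Weyl skew field, and $k_q(x,t)$ for the skew field with relation $tx=qxt$.

\begin{lemma}\label{lem.rational}
For $X=\PP^1$ and $\sigma(x)=x+1$, the three bimodules $V^A_{X,\sigma}$, $V^B_X$ and $V^C_{X,\sigma}$ have function division ring $D_1$. For $\sigma(x)=qx$, both $V^A_{X,\sigma}$ and $V^C_{X,\sigma}$ have function division ring $k_q(x,t)$. We have $D_1\not\cong k_q(x,t)$, and $k_q(x,t)\cong k_{q'}(x,t)$ only if $q'=q^{\pm1}$.
\end{lemma}

\begin{proof}
The ring $D_1$ is generated by $x$ and $\vartheta=x\partial_x$, with $\vartheta x-x\vartheta=x$. This settles types (A) and (B). For type (C), put $a=(\vartheta-\frac12)^2-x$ and $b=\vartheta^2-x$ in $D_1$. In $k_q(x,t)$, choose $\lambda$ with $\lambda^2=q$, and put $a=t+t^{-1}+x$ and $b=\lambda t+\lambda^{-1}t^{-1}+\lambda x$. In each case $a$ and $b$ generate the division ring. Expanding gives, respectively,
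$$
a^2-2ab+b^2-\tfrac12(a+b)+\tfrac1{16}=0,\qquad a^2-(\lambda+\lambda^{-1})ab+b^2+(\lambda-\lambda^{-1})^2=0.
$$
In these relations $a$ always stands to the left of $b$. So the bimodule $k(a)k(b)$ is isomorphic to the function field $k(s)$ of the corresponding conic. The conics are parametrized by
$$
\big((s-\tfrac12)^2,\ s^2\big)\quad\text{and}\quad\big(s+s^{-1},\ \lambda s+\lambda^{-1}s^{-1}\big).
$$
Thus $k(a)k(b)\cong V^C_{X,\sigma}$. Neither division ring is finite over its center, so neither is finite dimensional over $k(a)$. Now apply Lemma \ref{lem.recog}.

For the last assertion we use the invariant $k^*\cap[Q^*,Q^*]$ of \cite{ad}. Taking the leading coefficient in $\partial_x$ is a homomorphism $D_1^*\to k(x)^*$, so the invariant is trivial for $D_1$. Taking the lowest monomial is a homomorphism from $k_q(x,t)^*$ to the group of monomials $cx^it^j$. So in this case the invariant is the infinite cyclic group generated by $q$.
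\end{proof}

\subsection{The elliptic lines of type (C)}
Let $E$ be an elliptic curve and let $\sigma$ be translation by a point $\eta$ of infinite order. By a valuation we mean a discrete valuation with value group $\mathbb{Z}$ which is trivial on $k$.

\begin{lemma}\label{lem.val}
The ring $Q=Q(V^C_{E,\sigma})$ has exactly one valuation. Its residue field is $k(E)$, on which conjugation by a uniformizer induces $\sigma^{\pm1}$. Consequently $Q$ determines $(E,\sigma)$, and it is not isomorphic to the function division ring of any line of type {\rm(A)} or {\rm(B)} in the list.
\end{lemma}

\begin{proof}
Use Lemma \ref{lem.dihedral}, with $s_0=-1$. The order in $z$ is a valuation with the stated properties. Let $w$ be any valuation.

Suppose $w$ is nontrivial on $K_0$. Write $K_0=k(c)$ with $w(c)>0$, and let $\pm\alpha$ be the zeros of $c$ on $E$. For $n\geq1$, let $G=\sum G_{ij}X^iY^j$ be the irreducible polynomial with $G(c,\rho^nc)=0$. Then $\sum G_{ij}c^irc^j=0$ for $r\in T_n$, and comparing values gives $G_{00}=0$. So $c$ and $\rho^nc$ have a common zero, that is, $n\eta=\pm2\alpha$. This cannot hold for both $n=1$ and $n=2$.

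Thus $w$ is trivial on $K_0$. The sets $\{r\in T\mid w(r)\geq m\}$ are then sub-bimodules, so they are sums of some of the $T_n$. Hence $w$ takes a constant value $w_n$ on $T_n\setminus\{0\}$, and the value of an element of $T$ is the least value of its components. Multiply $az^n+s_0(a)z^{-n}$ by $z^m+z^{-m}$, where $a+s_0(a)\neq0$. This gives
$$
w_n+w_m=\min(w_{n+m},w_{n-m})\qquad(n\geq m\geq1),
$$
with $w_0=0$. Taking $m=n$ gives $w_n\leq0$. Taking $m=1$ then gives $w_n=nw_1$ by induction. So $w$ is the order in $z$.

Finally, $K(t;\sigma)$ has at least two valuations, and $K(t;\delta)$ has one for which conjugation acts trivially on the residue field.
\end{proof}

\begin{lemma}\label{lem.ruling}
The line $\PP(V^C_{E,\sigma})$ is not birationally rigid.
\end{lemma}

\begin{proof}
We exhibit a second ruling. Embed $V$ in $Q$ by the elements $g_a$ of Lemma \ref{lem.dihedral}. Then $1\in V$, and the residue map identifies $V$ with $k(E)$. Write $K_i=k(x_i)$, where $\langle1,x_i\rangle=H^0(\Delta_i)$ for a divisor $\Delta_i$ of degree two. The class of $\Delta_1-\Delta_0$ is $\pm\eta$. Choose a divisor $\Delta$ of degree two whose class is not in $\Delta_0+\mathbb{Z}\eta$. Inside $V$, write
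$$
H^0(\Delta)=f\langle1,b\rangle,\qquad H^0(\Delta+\Delta_0-\Delta_1)=\langle1,a\rangle g,
$$
with $f,g\in V$ and $a,b\in Q$. By the base point free pencil trick,
$$
H:=H^0(\Delta+\Delta_0)=\langle1,x_0\rangle f\langle1,b\rangle=\langle1,a\rangle g\langle1,x_1\rangle.
$$
The space $Hk(b)$ has right dimension at most two. Residues show that $x_1\notin k(b)$, so $g,gx_1$ is a basis. Hence $Hk(b)$ is stable under $a$, and so under $k(a)$. Symmetrically, $k(a)H$ has left dimension two and is stable under $k(b)$. Thus $W=k(a)Hk(b)$ has rank two.

The set $WW^{-1}$ contains $a$ and $x_0$. These generate $Q$, because $V=K_0g+K_0ag$. So $Q(W)\cong Q$ by Lemma \ref{lem.recog}. The residues of a conjugate of $K_i$ form a field $\rho^nK_i$, whose pencil has class in $\Delta_0+\mathbb{Z}\eta$. The pencil of $k(a)$ does not. So $k(a)$ is not conjugate to $K_0$ or $K_1$, and the isomorphism is not induced by an equivalence.
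\end{proof}

\subsection{Irrational ruled surfaces}
We write $H_i(D,N)$ and $H^i(D,N)$ for Hochschild homology and cohomology over $k$, and $HH_1(D)=H_1(D,D)$. We use two general results.
\begin{itemize}
\item (Van den Bergh \cite{duality}.) Suppose $D$ has a finite resolution by finitely generated projective bimodules, and $H^i(D,D\otimes D)$ is $D$ for $i=2$ and zero otherwise. Then $H^i(D,N)\cong H_{2-i}(D,N)$, naturally in the bimodule $N$.
\item (Keller \cite{keller1,keller2}.) Hochschild homology is functorial for dg functors between categories of perfect complexes, and quasi-isomorphic functors induce the same map. For a smooth projective curve $X$, its first group is $H^0(X,\Omega_X)$, which maps to $HH_1(k(X))=\Omega_{k(X)}$ by restriction.
\end{itemize}
If $K$ is the function field of a curve, the diagonal ideal of $K\otimes_kK$ is invertible. So $H^i(K,N)$ and $H_i(K,N)$ vanish for $i\geq2$, and canonically
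\begin{equation}\label{eq.curve}
H_1(K,N)=\Omega_K\otimes_KN^K,\qquad H^1(K,N)=\Omega_K^*\otimes_KN/[K,N],
\end{equation}
where $N^K$ is the centralizer of $K$ in $N$.

Let $V$ be $V^A_{X,\sigma}$ or $V^B_X$, where $X$ has positive genus. Put $K=k(X)$, and let $R$ be $K[t;\sigma]$ or $K[t;\delta]$, with division ring of fractions $Q$. Fix a nonzero regular differential $\omega$ on $X$. In type (A) it is $\sigma$-invariant. In type (B), we rescale $t$ so that $\omega(\delta)=1$; then $\omega$ is $\delta$-invariant. Let $\xi$ be the derivation of $Q$ with $\xi(K)=0$ and
$$
\xi(t)=t\ \text{ in type (A)},\qquad\xi(t)=1\ \text{ in type (B)}.
$$

\begin{lemma}\label{lem.hoch}
Suppose that also $Q=Q(W)$, where $W=K'+K'u$ is of type {\rm(A)} or {\rm(B)} in the list. Then there is $q\in Q$ such that $\xi-\operatorname{ad}q$ vanishes on $K'$.
\end{lemma}

\begin{proof}
Put $B=Q\otimes_KQ$. Localizing the standard bimodule resolution of an Ore extension gives an exact sequence
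\begin{equation}\label{eq.res}
0\to B\overset{\partial}{\to}B\overset{\mu}{\to}Q\to0.
\end{equation}
Here $\mu$ is multiplication, and $\partial(1\otimes1)$ is $t\otimes t^{-1}-1\otimes1$ in type (A) and $t\otimes1-1\otimes t$ in type (B). The bimodule $B$ is induced from the $K$-bimodule $K$. So its Ext and Tor groups against $N$ are $H^i(K,N)$ and $H_i(K,N)$. Up to an automorphism, $\partial$ acts on these groups as the natural action of $\operatorname{Ad}t-1$, respectively $\operatorname{ad}t$. In particular, by Corollary \ref{cor.max} and \eqref{eq.curve},
\begin{equation}\label{eq.omega}
H_2(Q,B)=0,\qquad H_1(Q,B)=H_1(K,Q)=\Omega_K,
\end{equation}
and $\mu$ induces the natural map $\Omega_K\to HH_1(Q)$. The same statements hold for $B'=Q\otimes_{K'}Q$.

\medskip\noindent
{\it Step 1: Van den Bergh duality holds for $Q$.} (Compare \cite{lt}.) By \eqref{eq.res}, $Q$ has a finite resolution by finitely generated projective bimodules. We have $H^0(K,Q\otimes Q)=0$. By \eqref{eq.curve}, the invariant form $\omega$ identifies $H^1(K,Q\otimes Q)$ with $B$, and identifies the map induced by $\partial$ with $\partial$, up to an automorphism. So $H^i(Q,Q\otimes Q)$ is $Q$ for $i=2$ and zero otherwise. Fix a natural isomorphism $\Theta:H^1(Q,-)\to H_1(Q,-)$.

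\medskip\noindent
{\it Step 2: $\Theta[\xi]$ is a scalar multiple of the image $[\omega]$ of $\omega$ in $HH_1(Q)$.} Define a derivation $d:Q\to B$ by $\partial d(f)=f\otimes1-1\otimes f$. It vanishes on $K$, and $\mu d=\xi$. Since $\partial d$ is inner, $\Theta[d]\in\Omega_K$ is killed by $\partial$. It is therefore an invariant differential, and these form the line $k\omega$. Now apply $\mu$.

\medskip\noindent
{\it Step 3: $[\omega]$ lies in the image of $\Omega_{K'}$.} Let $R'$ be the Ore extension generated by $K'$ and $u$. For $U\subset X$ affine open, put $\mathcal{M}(U)=\cO_X(U)R'\subset Q$. This defines a quotient $\mathcal{M}$ of $\cO_X\otimes_kR'$. The rings $\cO_X(U)\otimes_kR'$ are noetherian. So the proof of Serre's finiteness theorem shows that $R\Gamma(X,\mathcal{F}\otimes\mathcal{M})$ has finitely generated cohomology over $R'$ for every perfect complex $\mathcal{F}$. As $R'$ is a principal ideal domain, this defines a dg functor
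$$
{\sf perf}\,X\to{\sf perf}\,R'.
$$
The sheaf $\mathcal{M}\otimes_{R'}Q$ is constant with value $Q$. Hence the composite to ${\sf perf}\,Q$ is restriction to the generic point of $X$, followed by $-\otimes_KQ$. By Keller's theorem, $[\omega]$ lies in the image of $HH_1(R')$.

The standard resolution of $R'$ gives an exact sequence
$$
\Omega_{K'}=H_1(K',R')\to HH_1(R')\to J/[K',J],
$$
where $J=uR'$ in type (A) and $J=R'$ in type (B). In both cases $[y,J]=J$ for $y\in K'\setminus k$. In type (A) this is because $y$ has an infinite orbit. In type (B) it is because $[y,au^{n+1}]$ has order exactly $n$ for $a\neq0$. So the first map is onto.

\medskip\noindent
{\it Step 4: Conclusion.} Let $d':Q\to B'$ be defined as in Step 2. By duality and \eqref{eq.omega}, $H^0(Q,B')=0$, so the primed sequence \eqref{eq.res} does not split and $[d']\neq0$. The field $K'$ acts on $B'$ by the bimodule maps $1\otimes1\mapsto a\otimes1$. For this action $H^1(Q,B')\cong\Omega_{K'}$ is one-dimensional, so it is spanned by $[d']$. Thus each of its classes is represented by a derivation vanishing on $K'$. By Steps 2 and 3, $[\xi]$ is the image of such a class in $H^1(Q,Q)$.
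\end{proof}

\begin{prop}\label{prop.irr}
In the situation of Lemma \ref{lem.hoch}, $K'$ is the stabilizer of a lattice for $V$.
\end{prop}

\begin{proof}
Take $y\in K'\setminus k$, and make $Q$ a $K[Y]$-module as in the proof of Theorem \ref{thm.cent}. It suffices to find a nonzero torsion element. Indeed, $y$ then stabilizes a lattice, whose stabilizer is $C(y)=K'$.

Suppose that $Q$ is torsion-free. Write $y=ab^{-1}$ with $a,b\in R$. Then $k[y]R$ is a quotient of $R[Y]/(bY-a)R[Y]$, so it has finite rank over $K[Y]$. Let $M\subset Q$ be a nonzero $k[y]$-$R$-sub-bimodule of least rank $r\geq1$. We choose the counterexample $(V,W,y)$ with $r$ as small as possible.

Take $q$ from Lemma \ref{lem.hoch}, and put $\nabla(f)=\xi(f)-qf$. Then $\nabla$ commutes with left multiplication by $K'$, and
\begin{equation}\label{eq.nabla}
\nabla(fg)=\nabla(f)g+f\xi(g)\qquad(f,g\in Q).
\end{equation}

\medskip\noindent
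{\it Case 1: $\operatorname{char}k=0$.} By \eqref{eq.nabla} and the Ore condition, $M\cap\nabla^{-1}M$ is a nonzero sub-bimodule. So it has rank $r$, and $\nabla$ acts $K(Y)$-linearly on $S=M\otimes_{K[Y]}K(Y)$. Right multiplication by $t$ acts on $S$ as a semilinear bijection in type (A), and as a connection in type (B). Put $g=t$ in \eqref{eq.nabla} and take traces. We get
$$
\sigma(\operatorname{tr}\nabla)-\operatorname{tr}\nabla=\pm r,\quad\text{respectively}\quad\delta(\operatorname{tr}\nabla)=\pm r.
$$
Expanding in $K((Y))$, we find $f\in K$ with $\sigma f=f+1$, respectively $df=\omega$. In the first case the poles of $f$ form a finite set stable under a translation of infinite order, so there are none. In the second case $f$ has no poles because $\omega$ is regular. So $f$ is constant, a contradiction.

\medskip\noindent
{\it Case 2: $\operatorname{char}k=p>0$.} Both lines have type (A), say $Q=K'(u;\tau)$, and $\xi^p=\xi$. By \eqref{eq.nabla}, $\nabla^p-\nabla$ is right $Q$-linear. So it is left multiplication by some $c\in C(y)=K'$.

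We claim that $Z^p-Z-c$ has a root in $K'$. Otherwise this polynomial is irreducible, and $K''=K'[\nabla]$ is a field of operators on $Q$. Put $\xi'=\xi-\operatorname{ad}q$. Then $u\nabla u^{-1}=\nabla-\xi'(u)u^{-1}$, and $\xi'(u)u^{-1}\in C(y)=K'$. So $u$ normalizes $K''$, and the Ore extension $K''[u;\tau]$ acts on $Q$. Each of its nonzero elements has nonzero left and right multiples in $K'[u;\tau]$, and hence acts invertibly. The action therefore extends to the division ring $K''(u;\tau)$. But $\xi=\nabla+q$ is neither zero nor injective. This proves the claim.

Adding a root to $q$, we may assume that $\nabla^p=\nabla$. Adding an element of $\mathbb{F}_p$, we may assume that $\nabla(f)=0$ for some $f\neq0$. Then $\xi$ vanishes on $f^{-1}K'f$. Replacing $K',u,y$ by their conjugates and $M$ by $f^{-1}M$, we may assume that $\xi(K')=0$. Now $\xi(u)=\gamma u$ with $\gamma\in K'$. Since $\xi^p=\xi\neq0$, we have $\gamma\in\mathbb{F}_p^*$. Therefore
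$$
\ker\xi=K(t^p;\sigma^p)=K'(u^p;\tau^p).
$$
This ring contains $y$ and is torsion-free over $K[Y]$. The right ideal $M\cap R$ has finite codimension over $K$, so it meets $K[t^p]$. Thus $M_0=M\cap\ker\xi$ is a nonzero $k[y]$-$K[t^p]$-bimodule. Since $M$ contains $\bigoplus_{i<p}M_0t^i$, the rank of $M_0$ is at most $r/p$. This contradicts the choice of $r$.
\end{proof}

\subsection{The classification}

\begin{thm}\label{thm.class}
Suppose $k$ is algebraically closed and $k_V=k$. Then $\PP(V)$ is birationally rigid if and only if $K_0\not\cong k(x)$. Moreover, $Q(V)\cong Q(W)$ if and only if either $\PP(V)$ and $\PP(W)$ are equivalent, or both belong, up to equivalence, to one of the following sets:
\begin{enumerate}
\item $\{\PP(V^A_{\PP^1,\sigma}),\ \PP(V^B_{\PP^1}),\ \PP(V^C_{\PP^1,\sigma})\}$, where $\sigma(x)=x+1$ and $\operatorname{char}k=0$;
\item $\{\PP(V^A_{\PP^1,\sigma}),\ \PP(V^C_{\PP^1,\sigma})\}$, where $\sigma(x)=qx$ and $q$ is not a root of unity.
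\end{enumerate}
The members of each set are pairwise inequivalent.
\end{thm}

\begin{proof}
Suppose $Q(V)\cong Q(W)$. If $K_0=k$, then $Q(V)=k(x)$. As $Q(W)$ is infinite dimensional over $K_0'$, we have $K_0'=k$, and Theorem \ref{thm.rigid}(1) applies. If $K_0\neq k$ is not a function field in one variable, Theorem \ref{thm.rigid}(2) applies. So assume that $V$ is in the list of Section \ref{sec.list}. Then $Q(V)$ is noncommutative with center $k$, so $k_W=k\neq K_0'$. By Theorem \ref{thm.rigid}(2) applied to $W$, it follows that $W$ is in the list too.

Suppose $K_0$ has positive genus. Then $V$ has type (A) or (B). By Lemma \ref{lem.val}, $W$ is not an elliptic line of type (C). If $W$ were $V^C_{\PP^1,\sigma}$, Lemma \ref{lem.rational} would allow us to replace it by $V^A_{\PP^1,\sigma}$, and Proposition \ref{prop.irr} would give $K_0\cong k(x)$. So $W$ has type (A) or (B). By Proposition \ref{prop.irr}, and Proposition \ref{prop.extend} with $V$ and $W$ interchanged, the isomorphism is induced by an equivalence.

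The remaining lines have $K_0\cong k(x)$. They are those in (1) and (2) and the elliptic lines of type (C). Lemmas \ref{lem.rational} and \ref{lem.val} determine all isomorphisms classes of their function division rings. The members of each set in (1) and (2) have different types, so they are inequivalent, and hence not rigid. The elliptic lines of type (C) are not rigid by Lemma \ref{lem.ruling}.
\end{proof}

\section{Isomorphisms of skew function fields}
We conclude by translating rigidity into the language of Ore extensions. The field $k$ is again arbitrary.

\begin{cor}\label{cor.ore}
Let $Q$ be $K(t;\sigma)$ or $K(t;\delta)$, and let $k_V$ be the fixed field of $\sigma$ or the kernel of $\delta$. Assume that $K/k_V$ has transcendence degree at least two, or that $k_V=k$ is algebraically closed and $K$ is the function field of a curve of positive genus. Let $Q'$ be $K'(u;\tau)$ or $K'(u;\delta')$.

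If $Q\cong Q'$, then the two extensions have the same type. Up to an inner automorphism, every isomorphism maps $K$ onto $K'$ and sends $t$ to $au^{\pm1}$, respectively $au+b$, with $a,b\in K'$. In particular, $Q\cong Q'$ if and only if $(K,\sigma)\cong(K',\tau^{\pm1})$, respectively $(K,K\delta)\cong(K',K'\delta')$.
\end{cor}

\begin{proof}
By Theorems \ref{thm.rigid} and \ref{thm.class}, an isomorphism is induced by an equivalence. So the types agree. All stabilizers of lattices are conjugate to $K'$, so we may assume that $K=K'$ inside $Q'$.

In type (A), $t$ normalizes $K'$. Since $\tau$ has infinite order, its Laurent expansion is a monomial $au^n$. As $K'$ and $t$ generate $Q'$, we have $n=\pm1$. In type (B), $[t,y]\in K'$ for $y\in K'$ with $\delta'y\neq0$. Commutation with $y$ lowers every nonzero order by exactly one, so $t=au+b$. The converse in the last assertion is clear.
\end{proof}

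For example, let $X$ be a curve of positive genus over an algebraically closed field of characteristic zero. The corollary shows that the skew field of differential operators on $X$ has outer automorphism group
$$
\big(\Omega_{k(X)}/d\log k(X)^*\big)\rtimes\operatorname{Aut}X.
$$
Indeed, the automorphisms fixing $k(X)$ pointwise are $t\mapsto t+b$. Conjugation acts trivially on leading coefficients, so an element normalizing $k(X)$ centralizes it, and hence lies in $k(X)$.

Finally, suppose $\operatorname{char}k=0$. For $\alpha\in k\setminus\mathbb{Q}$, let $\mathfrak{g}_\alpha$ be the Lie algebra with basis $x,y,z$ and brackets $[x,y]=y$, $[x,z]=\alpha z$, $[y,z]=0$. In \cite{adl} the next statement is proved for isomorphisms which preserve a certain valuation, and the general case is posed as a question.

\begin{cor}\label{cor.lie}
The enveloping skew fields of $\mathfrak{g}_\alpha$ and $\mathfrak{g}_\beta$ are isomorphic if and only if $\alpha$ and $\beta$ lie in the same orbit of $\operatorname{GL}_2(\mathbb{Z})$, acting by fractional linear transformations.
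\end{cor}

\begin{proof}
The enveloping skew field is $K(x;\delta_\alpha)$, where $K=k(y,z)$ and $\delta_\alpha=y\partial_y+\alpha z\partial_z$. Expansion in $k((y))((z))$ shows that $\ker\delta_\alpha=k$. By Corollary \ref{cor.ore}, an isomorphism gives an automorphism of $K$ carrying $\omega_\alpha=\alpha\,dy/y-dz/z$ to $c\,\omega_\beta$ for some $c\in K^*$. Both $\omega_\alpha$ and $\omega_\beta$ are closed, so $\delta_\beta c=0$ and $c\in k$. The residues of $\omega_\alpha$ along divisorial valuations of $K$ generate $\mathbb{Z}+\mathbb{Z}\alpha$. Hence $\mathbb{Z}+\mathbb{Z}\alpha=c(\mathbb{Z}+\mathbb{Z}\beta)$, which is the stated condition. The converse follows from a monomial change of the variables $y,z$.
\end{proof}

\end{document}
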